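\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\np}{\textsc{NP}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\nxt}{\mathtt{X}}
\newcommand{\prv}{\mathtt{X}^{-1}}
\newcommand{\until}{\mathbin{\mathtt{U}}}
\newcommand{\since}{\mathbin{\mathtt{S}}}
\newcommand{\PLTL}{\mathrm{PLTL}[\mathtt{C}]}
\newcommand{\MC}{\mathrm{MC}(\PLTL,\mathcal{CFS})}
\newcommand{\source}{\mathit{source}}
\newcommand{\target}{\mathit{target}}
\newcommand{\guard}{\mathit{guard}}
\newcommand{\update}{\mathit{update}}
\newcommand{\effect}{\mathit{effect}}

\begin{document}

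\begin{frontmatter}

\title{Past LTL and Flat Counter Systems:\\ A Short Proof of NP-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demri, Dhar and Sangnier proved that model-checking flat counter systems against LTL with past-time operators and arithmetical constraints is \np-complete. Their upper bound combines a stuttering theorem, a transformation that removes disjunctions from guards, an algorithm for checking ultimately periodic words, and integer programming. We give a short proof of the same theorem that relies only on the last of these. We annotate each position of a run with the subformulae true there, and we show that the annotated run is a concatenation of polynomially many powers of short words. The reason is that a temporal operator shortens a periodic stretch by at most one period at each end. The algorithm guesses the short words and finds the exponents by integer programming.
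\end{abstract}

\end{frontmatter}

\section{Introduction}

\paragraph{Flat counter systems}
A counter system is a finite automaton whose transitions test and update variables ranging over the natural numbers. Two counters already make reachability undecidable~\cite{Minsky67}. One classical remedy is \emph{flatness}, which forbids nested loops in the control graph. For several kinds of updates, flat systems have reachability relations definable in Presburger arithmetic~\cite{CJ98,FL02}, and many systems that are not flat can be analysed through flat unfoldings~\cite{LS05}. Translation into Presburger arithmetic also decides temporal properties of flat systems~\cite{DFGD10}, but at a high computational cost.

\paragraph{The complexity of model-checking Past LTL}
Kuhtz and Finkbeiner~\cite{KF11} showed that the existence of a run satisfying an LTL formula is \np-complete for flat Kripke structures. Demri, Dhar and Sangnier~\cite{DDS15} proved that the problem stays in \np\ when one adds counters, past-time operators, and Boolean combinations of linear constraints in both guards and formulae. This problem is called $\MC$.

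Their proof has four main parts. A stuttering theorem, extending~\cite{KS05} to past-time operators, compares the formulae true in two words $w_1u^Mw_2$ and $w_1u^{M'}w_2$ through a case analysis over five zones of positions. An unfolding construction, based on term maps, footprints and skeletons, removes disjunctions from guards. An algorithm from~\cite{LMS02} evaluates the formula on a shortened, ultimately periodic word. Finally, a system of inequalities describes how often the loops may be taken. Later work on other specification languages~\cite{DDS13} and on affine updates~\cite{IS16} builds on these techniques.

\paragraph{Our contributions}
We reprove that $\MC$ is \np-complete (Theorem~\ref{thm:main}), with no restriction on systems or formulae. The only result used without proof in the upper bound is the existence of small solutions to integer programs.

The idea is to describe a run \emph{together with the truth values of all subformulae}. We show that this annotated run is a concatenation of polynomially many powers of short words (Theorem~\ref{thm:blocks}). The key step, Lemma~\ref{lem:period}, compares two positions of a single word and takes a few lines. Correctness of an annotation can be checked on adjacent letters and on the last loop, apart from linear inequalities on the counters. Hence there is no need to prove that changing the exponents preserves truth, nor to evaluate the formula separately. Guards are annotated like any other formula, so their disjunctions need no treatment.

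Several ingredients come from earlier work. The conditions in Definition~\ref{def:witness} are those of the usual tableau for LTL with past~\cite{LPZ85,VW86}. Lemma~\ref{lem:period} is a two-sided version, for finite stretches, of the fact that truth values on an ultimately periodic word become periodic after a number of loop iterations bounded by the depth of the formula~\cite{LMS02}. That fact also underlies virtual unrolling in bounded model checking~\cite{BC03,BHJLS06}. The decomposition of flat runs is standard~\cite{LS05,DDS15}. The observations that a linear term is monotone along a loop, and that an inequality need only be tested in the first and last iterations, are used in~\cite{DDS15}. Closest to our approach, Decker et al.~\cite{DHLST17} and Decker and Pirogov~\cite{DP19} guess path schemas labelled with subformulae. They treat counting extensions of future-time LTL, and their size bounds are exponential. What we add is a direct polynomial bound for Past LTL, and the observation that this bound replaces the first three parts of the original proof.

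\section{Flat Counter Systems and Past LTL}
\label{sec:definitions}

Integers are written in binary. Intervals such as $[s,t]$ and $[s,t)$ are sets of integers; in the second form we allow $t=\omega$, with $\omega-k=\omega$. The length of a word $u$ and the cardinality of a set $X$ are denoted $|u|$ and $|X|$.

\subsection{Counter Systems}

Let $\vect{x}=\tuple{\mathsf{x}_1,\dots,\mathsf{x}_n}$ be a tuple of counters. An \emph{inequality} is an expression $\vect{a}\cdot\vect{x}\ge b$ with $\vect{a}\in\Zed^n$ and $b\in\Zed$. A \emph{guard} is built from inequalities with $\wedge$ and $\vee$. The comparisons $\le$, $<$, $>$ and $=$, also allowed in~\cite{DDS15}, add nothing: over the integers, each is an inequality or a conjunction of two.

\begin{definition}[Counter system]
A \emph{counter system} $S$ consists of a finite set $Q$ of states, a map $\lambda$ giving each state a set of propositional variables, and a finite set $\Delta$ of transitions. A transition $\delta$ has states $\source(\delta)$ and $\target(\delta)$, a guard $\guard(\delta)$, and a vector $\update(\delta)\in\Zed^n$.
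\end{definition}

A \emph{configuration} is an element of $Q\times\Nat^n$. A \emph{run} is an infinite sequence
\[
\tuple{q_0,\vect{v}_0}\xrightarrow{\delta_0}\tuple{q_1,\vect{v}_1}\xrightarrow{\delta_1}\cdots
\]
of configurations and transitions such that, for all $i$, the transition $\delta_i$ leads from $q_i$ to $q_{i+1}$, the vector $\vect{v}_i$ satisfies $\guard(\delta_i)$, and $\vect{v}_{i+1}=\vect{v}_i+\update(\delta_i)$. For a finite word $u$ of transitions, $\effect(u)$ is the sum of their updates.

A \emph{path} is a word of transitions, each starting where the previous one ends. A \emph{simple cycle} is a nonempty path that ends where it starts and repeats no transition; cycles that differ by a rotation are identified. The system is \emph{flat} if no state lies on two different simple cycles.

\subsection{Past LTL with Arithmetical Constraints}

The \emph{atoms} of $\PLTL$ are the propositional variables and the inequalities. Formulae are built from atoms with $\neg$, $\wedge$, $\vee$ and the temporal operators $\nxt$, $\prv$, $\until$, $\since$. In particular, guards are formulae. The \emph{depth} of a formula is the largest number of nested temporal operators in it.

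Formulae are interpreted on infinite sequences $\rho=\tuple{q_0,\vect{v}_0}\tuple{q_1,\vect{v}_1}\cdots$ of configurations. A variable $p$ holds at position $i$ if $p\in\lambda(q_i)$, and $\vect{a}\cdot\vect{x}\ge b$ holds at $i$ if $\vect{a}\cdot\vect{v}_i\ge b$. Boolean connectives have their usual meaning, and
\[
\begin{array}{lcl}
\rho,i\models\nxt\psi &\text{iff}& \rho,i+1\models\psi,\\
\rho,i\models\prv\psi &\text{iff}& i>0\text{ and }\rho,i-1\models\psi,\\
\rho,i\models\psi_1\until\psi_2 &\text{iff}& \psi_2\text{ holds at some }j\ge i\text{ and }\psi_1\text{ holds on }[i,j-1],\\
\rho,i\models\psi_1\since\psi_2 &\text{iff}& \psi_2\text{ holds at some }j\le i\text{ and }\psi_1\text{ holds on }[j+1,i].
\end{array}
\]
The problem $\MC$ is the following.
\begin{description}
\item[Input:] A flat counter system $S$, a configuration $\tuple{q_0,\vect{v}_0}$, and a formula $\phi$ over the counters of $S$.
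\item[Output:] Is $\phi$ true at position $0$ of some run from $\tuple{q_0,\vect{v}_0}$?
\end{description}
We fix such an input and call a run \emph{successful} if it starts at $\tuple{q_0,\vect{v}_0}$ and satisfies $\phi$ at position $0$. Let $\Gamma$ be the set of all subformulae of $\phi$ and of the guards of $S$, and let $N=|Q|+|\Gamma|$. Every formula in $\Gamma$ has depth at most $N$.

\section{Periodicity Lemma for Past LTL}
\label{sec:period}

Fix an infinite sequence of configurations and an integer $\ell\ge1$. A formula \emph{has period $\ell$} on an interval of positions if it has the same truth value at $i$ and $i+\ell$ whenever both lie in the interval.

\begin{lemma}[Periodicity]
\label{lem:period}
Let $\psi$ have depth at most $d$. If all atoms of $\psi$ have period $\ell$ on $[s,t)$, then $\psi$ has period $\ell$ on $[s+d\ell,\,t-d\ell)$.
\end{lemma}

\begin{proof}
Periods are preserved by Boolean connectives and by passing to subintervals. By structural induction, it is therefore enough to show this: if $\psi$ is a temporal operator applied to arguments that have period $\ell$ on $[s,t)$, then $\psi$ has period $\ell$ on $[s+\ell,t-\ell)$. Let $i$ and $i+\ell$ lie in the latter interval. Then $i\ge\ell$, and
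\begin{equation}
\label{eq:shift}
\text{each argument has the same value at $j$ and $j+\ell$, for $j\in[i-\ell,i+\ell]$.}
\end{equation}
For $\nxt$ and $\prv$, take $j=i+1$ and $j=i-1$, respectively.

For $\psi_1\until\psi_2$ and $\psi_1\since\psi_2$, call a position \emph{decisive} if it satisfies $\neg\psi_1\vee\psi_2$. At a decisive position, both formulae have the value of $\psi_2$. At any other position $j$, the first has the same value as at $j+1$, and the second has the same value as at $j-1$ (if $j>0$).
\begin{itemize}
\item Let $\psi=\psi_1\until\psi_2$. If $[i,i+\ell)$ has no decisive position, then $\psi$ has the same value at $i$ and $i+\ell$. Otherwise let $j$ be the first one. By~\eqref{eq:shift}, $j+\ell$ is the first decisive position in $[i+\ell,i+2\ell)$. So the values of $\psi$ at $i$ and $i+\ell$ are those of $\psi_2$ at $j$ and $j+\ell$, which agree.
\item Let $\psi=\psi_1\since\psi_2$. If $[i+1,i+\ell]$ has no decisive position, then $\psi$ has the same value at $i$ and $i+\ell$. Otherwise let $j$ be the last one. By~\eqref{eq:shift}, $j-\ell$ is the last decisive position in $[i-\ell+1,i]$. So the values of $\psi$ at $i$ and $i+\ell$ are those of $\psi_2$ at $j-\ell$ and $j$, which agree.\qedhere
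\end{itemize}
\end{proof}

\section{Basic Structures: Blocks and Annotated Runs}
\label{sec:blocks}

A \emph{block}, over any alphabet, is a word $u^y$ with $1\le|u|\le N$ and $y\in\{1,2,\dots\}\cup\{\omega\}$. We call its $y$ consecutive factors $u$ its \emph{copies}. In this section we show that a run splits into few blocks, and that this remains true after annotation.

\subsection{Runs of Flat Systems}

\begin{lemma}
\label{lem:flat}
The transitions $\delta_0\delta_1\cdots$ of a run of $S$ form a concatenation of at most $2N$ blocks.
\end{lemma}

\begin{proof}
Call a transition \emph{cyclic} if some path leads from its target back to its source. A cyclic transition followed by a shortest such path is a simple cycle that leaves no state twice. By flatness, each state $q$ is thus the source of at most one cyclic transition. If there is one, let $\gamma_q$ be the cycle just described; its length is at most $|Q|$. A nonempty path from $q$ to $q$ uses only cyclic transitions. It has no choice at any step, so it is a power of $\gamma_q$.

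Let $q$ be the first state of the run. If $q$ is visited infinitely often, the transitions form the block $\gamma_q^\omega$. Otherwise they begin with a path from $q$ to $q$, which is empty or a block, followed by the transition that leaves $q$ for the last time, which is another block. The rest of the run avoids $q$, and we repeat the argument on it. There are at most $|Q|$ rounds.
\end{proof}

\subsection{Annotated Runs}

For $X\subseteq\Gamma$, the \emph{$X$-annotation} of a run $\rho$ with transitions $\delta_0\delta_1\cdots$ is the word
\[
\tuple{\delta_0,L_0}\tuple{\delta_1,L_1}\cdots,\qquad\text{where } L_i=\{\psi\in X:\rho,i\models\psi\}.
\]
For example, suppose that a run begins with $1000$ iterations of a self-loop $\delta$ that increments $\mathsf{x}_1$, starting from $0$. Let $g$ be $\mathsf{x}_1\ge500$. In the $\{g\}$-annotation, the block $\delta^{1000}$ becomes $\tuple{\delta,\emptyset}^{500}\tuple{\delta,\{g\}}^{500}$. In the $\{g,\nxt g,\prv g\}$-annotation, it becomes
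\[
\tuple{\delta,\emptyset}^{499}\ \tuple{\delta,\{\nxt g\}}\ \tuple{\delta,\{g,\nxt g\}}\ \tuple{\delta,\{g,\nxt g,\prv g\}}^{499}.
\]
The inequality cuts the block once, and the temporal operators only detach copies at the ends of the pieces. The general case is the same.

\begin{theorem}
\label{thm:blocks}
The $\Gamma$-annotation of every run of $S$ is a concatenation of at most $K=2N(N^2+1)(2N+1)$ blocks.
\end{theorem}

\begin{proof}
We start from the at most $2N$ blocks of Lemma~\ref{lem:flat} and cut them twice. Let $A$ be the set of atoms in $\Gamma$.

\emph{Atoms.} Consider a block $u^y$ of transitions and an offset $r<|u|$. At offset $r$ of the successive copies, the state is always the same, and the counter vectors form an arithmetic progression with difference $\effect(u)$. So the truth value of an atom at offset $r$ changes at most once from one copy to the next. There are at most $N$ offsets and $N$ atoms. Hence, in the $A$-annotation, at most $N^2$ copies differ from the preceding copy. Cutting before each of them gives at most $N^2+1$ blocks.

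\emph{All formulae.} Consider a block $w^y$ of the $A$-annotation, occupying the positions $[s,t)$, and let $\ell=|w|$. All atoms in $\Gamma$ have period $\ell$ on $[s,t)$. By Lemma~\ref{lem:period}, all formulae in $\Gamma$ have period $\ell$ on $[s+N\ell,t-N\ell)$. So, in the $\Gamma$-annotation, all copies are equal except for the first $N$ and, if $y$ is finite, the last $N$. Each exceptional copy is a block with exponent $1$, and the remaining copies, if any, form one block. This gives at most $2N+1$ blocks.
\end{proof}

\section{Characterizing Annotated Runs with a System of Inequalities}
\label{sec:system}

We now recognize the annotations of successful runs among the infinite words over $\Sigma=\Delta\times2^\Gamma$. Flatness plays no role in this section.

\subsection{Witnesses}

Given a word $\tuple{\delta_0,L_0}\tuple{\delta_1,L_1}\cdots$ over $\Sigma$, put $\vect{v}_i=\vect{v}_0+\effect(\delta_0\cdots\delta_{i-1})$, and let $L_i(\psi)$ abbreviate $\psi\in L_i$.

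\begin{definition}[Witness]
\label{def:witness}
The word is a \emph{witness} if the following conditions hold, for all $i\ge0$ and all formulae of the indicated forms in $\Gamma$.
\begin{description}
\item[(init)] $\source(\delta_0)=q_0$ and $L_0(\phi)$. Moreover, $L_0(\prv\psi)$ is false, and $L_0(\psi_1\since\psi_2)\Leftrightarrow L_0(\psi_2)$.
\item[(step)] $\target(\delta_i)=\source(\delta_{i+1})$ and $L_i(\guard(\delta_i))$. Moreover,
\begin{align*}
L_i(p)&\Leftrightarrow p\in\lambda(\source(\delta_i)),\\
L_i(\neg\psi)&\Leftrightarrow\neg L_i(\psi),\quad\text{and likewise for $\wedge$ and $\vee$,}\\
L_i(\nxt\psi)&\Leftrightarrow L_{i+1}(\psi),\\
L_{i+1}(\prv\psi)&\Leftrightarrow L_i(\psi),\\
L_i(\psi_1\until\psi_2)&\Leftrightarrow L_i(\psi_2)\vee\bigl(L_i(\psi_1)\wedge L_{i+1}(\psi_1\until\psi_2)\bigr),\\
L_{i+1}(\psi_1\since\psi_2)&\Leftrightarrow L_{i+1}(\psi_2)\vee\bigl(L_{i+1}(\psi_1)\wedge L_i(\psi_1\since\psi_2)\bigr).
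\end{align*}
\item[(fair)] $L_j(\psi_1\until\psi_2)\Rightarrow L_j(\psi_2)$ holds for infinitely many $j$.
\item[(count)] $\vect{v}_i\in\Nat^n$, and $L_i(\vect{a}\cdot\vect{x}\ge b)\Leftrightarrow\vect{a}\cdot\vect{v}_i\ge b$.
\end{description}
\end{definition}

\begin{lemma}
\label{lem:witness}
The witnesses are exactly the $\Gamma$-annotations of successful runs.
\end{lemma}

\begin{proof}
The annotation of a successful run satisfies (init), (step) and (count) by the definitions of Section~\ref{sec:definitions}. It satisfies (fair) because, if $\psi_1\until\psi_2$ holds from some position on, then $\psi_2$ holds infinitely often.

Conversely, take a witness, and let $\rho$ be the sequence of configurations $\tuple{\source(\delta_i),\vect{v}_i}$. We show by induction on $\psi\in\Gamma$ that $L_i(\psi)$ iff $\rho,i\models\psi$, for all $i$. This is immediate for atoms, Boolean connectives, $\nxt$ and $\prv$. For $\since$ it follows by induction on $i$. Let $\psi=\psi_1\until\psi_2$. If $\rho,i\models\psi$, with $\psi_2$ true at $j\ge i$ and $\psi_1$ true on $[i,j-1]$, then (step) gives $L_k(\psi)$ for $k=j,j-1,\dots,i$. If $L_i(\psi)$, then (step) gives $L_k(\psi_1)$ and $L_{k+1}(\psi)$ for $k=i,i+1,\dots$, as long as $L_k(\psi_2)$ is false. By (fair) this cannot go on forever, so $\rho,i\models\psi$.

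In particular, $\guard(\delta_i)$ holds at each position $i$, and $\phi$ holds at $0$. So $\rho$, with the transitions $\delta_i$, is a successful run, and the witness is its annotation.
\end{proof}

\subsection{Constraints on the Exponents}

A \emph{schema} is a tuple $P=\tuple{u_1,\dots,u_m}$ of nonempty finite words over $\Sigma$, with $m\ge1$. For a tuple $\vect{y}=\tuple{y_1,\dots,y_{m-1}}$ of positive integers, let
\[
P(\vect{y})=u_1^{y_1}\cdots u_{m-1}^{y_{m-1}}u_m^\omega .
\]
The effect of a finite word over $\Sigma$ is the effect of its transitions.

\begin{lemma}
\label{lem:system}
From the input and a schema $P$, one can compute in polynomial time a system $\mathcal{E}_P$ of linear inequalities whose integer solutions are exactly the positive tuples $\vect{y}$ such that $P(\vect{y})$ is a witness.
\end{lemma}

\begin{proof}
We start with the inequalities $y_j\ge1$.

Condition (init) concerns the first letter of $u_1$, and (fair) concerns the letters of $u_m$. Condition (step) concerns pairs of adjacent letters. The pairs in $P(\vect{y})$ are those in $u_1\cdots u_{m-1}u_mu_m$, together with the pair (last letter of $u_j$, first letter of $u_j$) for each $j<m$ with $y_j\ge2$. We test (init), (fair) and the pairs of the first kind, and we add $0\ge1$ if a test fails. For each $j<m$ whose pair of the second kind violates (step), we add $y_j\le1$.

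For (count), put $\vect{e}_j=\effect(u_j)$, and consider a factorization $u_j=u'\tuple{\delta,L}u''$. In copy number $c=0,1,\dots$ of $u_j$, the counter vector at this letter is $\vect{z}+c\,\vect{e}_j$, where
\[
\vect{z}=\vect{v}_0+\sum_{h<j}y_h\vect{e}_h+\effect(u').
\]
Condition (count) says that this vector satisfies a list of inequalities determined by $L$: each $\mathsf{x}_k\ge0$, each inequality in $L$, and the complement $-\vect{a}\cdot\vect{x}\ge1-b$ of each inequality $\vect{a}\cdot\vect{x}\ge b$ in $\Gamma\setminus L$. Let $\vect{a}\cdot\vect{x}\ge b$ be a member of this list. Since $\vect{a}\cdot(\vect{z}+c\,\vect{e}_j)$ is an affine function of $c$, the inequality holds in all copies iff
\[
\begin{array}{lll}
\vect{a}\cdot\vect{z}\ge b&\text{and}\quad\vect{a}\cdot(\vect{z}+(y_j-1)\vect{e}_j)\ge b,&\text{when }j<m,\\[2pt]
\vect{a}\cdot\vect{z}\ge b&\text{and}\quad\vect{a}\cdot\vect{e}_m\ge0,&\text{when }j=m.
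\end{array}
\]
These conditions are linear in $\vect{y}$, and we add them. There are at most $2(n+N)$ of them for each letter of $P$, and their coefficients are computable in polynomial time.
\end{proof}

\section{An \np\ Algorithm for $\PLTL$ over Flat Counter Systems}
\label{sec:algorithm}

Algorithm~\ref{alg:main} guesses a schema and a solution of its system. The size of the solution is controlled by the following classical result.

\begin{theorem}[\cite{BT76,Papadimitriou81}]
\label{thm:small}
There is a polynomial $f$ with the following property. If a system of linear inequalities with integer coefficients, written with $\beta$ bits, has a solution in natural numbers, then it has one whose entries have at most $f(\beta)$ bits.
\end{theorem}

\begin{algorithm}
\caption{Deciding $\MC$ on input $S$, $\tuple{q_0,\vect{v}_0}$, $\phi$}
\label{alg:main}
\begin{algorithmic}[1]
\STATE guess a schema $P$ made of at most $K$ words, each of length at most $N$
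\STATE compute $\mathcal{E}_P$, and let $\beta$ be its size in bits
\STATE guess a tuple $\vect{y}$ of natural numbers with at most $f(\beta)$ bits each
\STATE accept iff $\vect{y}$ is a solution of $\mathcal{E}_P$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:upper}
Algorithm~\ref{alg:main} takes polynomial time, and it has an accepting computation iff there is a successful run.
\end{lemma}

\begin{proof}
The schema has at most $KN$ letters, each consisting of a transition and a subset of $\Gamma$. The time bound then follows from Lemma~\ref{lem:system}.

If the algorithm accepts, then $P(\vect{y})$ is a witness by Lemma~\ref{lem:system}, so a successful run exists by Lemma~\ref{lem:witness}. Conversely, take a successful run. By Theorem~\ref{thm:blocks}, its $\Gamma$-annotation is $P(\vect{y})$ for some $\vect{y}$ and some schema $P$ allowed in line~1. This word is a witness by Lemma~\ref{lem:witness}, so $\mathcal{E}_P$ has a solution. By Theorem~\ref{thm:small}, it has one that line~3 can guess.
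\end{proof}

The lower bound is the classical reduction of Sistla and Clarke~\cite{SC85}, which we recall for completeness.

\begin{lemma}
\label{lem:lower}
$\MC$ is \np-hard.
\end{lemma}

\begin{proof}
Let $\Phi$ be a Boolean formula over $p_1,\dots,p_k$. Take states $q_0,\dots,q_k$ and $q'_1,\dots,q'_k$, where $q'_i$ is labelled $\{p_i\}$ and $q_i$ is labelled $\emptyset$. Take transitions $q_{i-1}\to q_i$ and $q_{i-1}\to q'_i\to q_i$ for $i\in[1,k]$, and a self-loop on $q_k$. There is one counter; all updates are $0$, and all guards are $\top$, that is, $\mathsf{x}_1\ge0$. This system is flat, and a run from $\tuple{q_0,0}$ may visit any chosen subset of the states $q'_i$. Let $\phi$ be $\Phi$ with each $p_i$ replaced by $\top\until p_i$. There is a successful run iff $\Phi$ is satisfiable.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} together give the theorem of Demri, Dhar and Sangnier.

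\begin{theorem}
\label{thm:main}
$\MC$ is \np-complete.
\end{theorem}

Their result on global model-checking follows as well.

\begin{corollary}
Given $S$, $q_0$ and $\phi$, one can compute an existential Presburger formula defining the set of vectors $\vect{v}_0$ for which there is a successful run.
\end{corollary}

\begin{proof}
The bounds $K$ and $N$ do not depend on $\vect{v}_0$, and $\vect{v}_0$ enters $\mathcal{E}_P$ only through $\vect{z}$, where it occurs linearly. Treat its entries as free variables, and take the disjunction of the formulae $\exists\vect{y}\,\mathcal{E}_P$ over the schemas allowed in line~1.
\end{proof}

\section{Conclusion}

We have derived the \np\ upper bound for $\MC$ from one structural fact: a run of a flat counter system, annotated with the truth values of all subformulae, consists of polynomially many blocks. Figure~\ref{fig:summary} compares this proof with the original one. Flatness is used only in Lemma~\ref{lem:flat}. The bounds depend on the number of distinct subformulae, so they also hold when formulae are represented with sharing.

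\begin{figure}[h]
\centering
\footnotesize
\begin{tabular}{|l|l|}
\hline
Ingredient of~\cite{DDS15} & Counterpart in this paper\\
\hline\hline
Stuttering theorem, relating two words & Lemma~\ref{lem:period}, about one word\\
Minimal path schemas & Lemma~\ref{lem:flat}\\
Elimination of disjunctions in guards & None: guards belong to $\Gamma$\\
Monotonicity of term maps & First cut in Theorem~\ref{thm:blocks}\\
Checking ultimately periodic words & Tableau conditions (Lemma~\ref{lem:witness})\\
Constraint system and small solutions & Lemma~\ref{lem:system} and Theorem~\ref{thm:small}\\
\hline
\end{tabular}
\caption{The two proofs of the upper bound}
\label{fig:summary}
\end{figure}

We have not revisited the finer results of~\cite{DDS15} on path schemas with a fixed number of loops. It would also be interesting to see whether annotated runs shorten the analysis of affine updates with the finite monoid property~\cite{IS16}. Lemma~\ref{lem:period} applies there unchanged, but the periods can be exponential, so the blocks can no longer be written out.

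\end{document}
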